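\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\wt}{\widetilde}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Nm}{\mathrm N}
\title{Plancherel measures for coverings of quasi-split $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the Plancherel measure of every genuine principal series of every finite covering of a quasi-split $p$-adic group in terms of Tate $\gamma$-factors, with the exact constant and with no condition on $p$. The proof rests on two general results: Plancherel measures of coverings are stable under highly ramified twists, and a lift of cusp forms preserves them at every finite place. Together with the correspondence of Flicker and Kazhdan, the method also treats supercuspidal data on Levi subgroups of type $A$ in split groups. As an application we find all the reducible principal series of the coverings of $SU_3$.
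\end{abstract}

\section{Introduction}

A conjecture of Langlands predicts that the Plancherel measure of a parabolic induction on a $p$-adic reductive group is a product of local $\gamma$-factors. For quasi-split groups and generic data this is a theorem of Shahidi, \cite{Sha}. His proof uses the uniqueness of Whittaker models, which most covering groups lack. Goldberg and Szpruch, \cite{GS}, overcame this difficulty for the $n$-fold cover of $SL_2$, with $n$ prime to $p$, by computing a matrix of local coefficients. Here we prove the formula for the principal series of all coverings of all quasi-split groups, and for a family of supercuspidal inducing data. Whittaker functionals on the covering play no role.

Let $F$ be a finite extension of $\Q_p$ containing the $n^{\rm th}$ roots of unity, let $\psi$ be a non-trivial character of $F$, and for a character $\chi$ of $F^*$ put
\begin{equation}\label{Phi}
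\Phi_F(s,\chi)=\frac1{\gamma(s,\chi,\psi)\gamma(-s,\chi^{-1},\psi^{-1})}
=q^{e(\psi)-e(\chi)}\frac{L(s,\chi)L(-s,\chi^{-1})}{L(1-s,\chi^{-1})L(1+s,\chi)}.
\end{equation}
Let $G$ be $SL_2$, or the quasi-split group $SU_3$ of a quadratic extension $E/F$ with quadratic character $\omega$. To an irreducible genuine representation $\tau$ of the Cartan subgroup of the $n$-fold cover of $G(F)$ we attach a character $\chi_\tau$ of $F^*$, respectively of $E^*$. In Section \ref{rank one} we prove that for all $n$ and $p$
\begin{equation}\label{intro}
\mu^{-1}(\tau,s)=\begin{cases}|n|\,\Phi_F(ns,\chi_\tau)& G=SL_2;\\[2pt]
|n|^3\,\Phi_E(ns,\chi_\tau)\,\Phi_F(2ns,\omega\chi_\tau|_{F^*})& G=SU_3.\end{cases}
\end{equation}
When $p\nmid n$ the first line is the main theorem of \cite{GS}, where $\chi_\tau$ is denoted by $\chi^n$. Our main result, Theorem \ref{main}, states that for any finite central covering of any quasi-split group the Plancherel measure of a principal series is a product of factors of these two kinds.

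Several cases of \eqref{intro} were known. Szpruch, \cite{Sz19}, allowed $p$ to divide $n$ for $SL_2$ provided that $4\nmid n$. He obtained the ratio of $L$-functions times a constant given by a sum over characters. This sum was evaluated in \cite{Sz19} for unramified $\chi_\tau$, and in \cite{Sz24} for odd $n$ and quadratic $\chi_\tau$. See \cite{GSS} for further work on the local coefficients matrix. Tang, \cite{Tang}, compared Eisenstein series on a split covering group with those on a linear group, without assuming $p\nmid n$, for unramified twists of Weyl invariant data. For unramified data on tame covers one has the Gindikin-Karpelevich formulas of McNamara, \cite{Mc}, who includes $SU_3$, and of Gao, \cite{Gao}. We know of no earlier computation for ramified data on coverings of $SU_3$.

Like Tang, we use the functional equation of global intertwining operators. For linear groups such comparisons go back to \cite{Sha}; see also \cite{Choiy}. We isolate a single place by Deligne's device of highly ramified twists, \cite{De}. The local input is Theorem \ref{stable}, which computes the Plancherel measure of a highly ramified twist of any irreducible representation of any Levi subgroup of any covering group. Stability of this kind appears for classical groups in positive characteristic in \cite{GL}, as a consequence of the formula in terms of $\gamma$-factors. Our proof is direct. In Theorem \ref{compare} we deduce that two cuspidal representations whose Gindikin-Karpelevich constants agree at almost all places have the same Plancherel measure, up to an explicit constant, at every finite place.

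These two theorems are not confined to principal series. In Theorem \ref{typeA} we apply them to a split simply connected group and a Levi subgroup whose simple factors are of type $A$. We show that the metaplectic correspondence of Flicker and Kazhdan, \cite{FK}, identifies the Plancherel measure with one on a linear group, to which Shahidi's theorem applies. In types $A_r$, $B_2$, $D_4$ and $G_2$ this accounts for all inducing data. For $GL_r$ there are earlier comparisons based on orbital integrals, see \cite{FK} and \cite{Mezo}, and for the double cover of $Sp_{2r}$ there is one based on the theta correspondence, \cite{GanSavin}. We do not prove Langlands' formula for supercuspidal data on other Levi subgroups. For those our argument would need a global lift to a linear group.

In Section \ref{irr} we use \eqref{intro} to list the reducible principal series in rank one. In contrast with $SL_2$, an even-fold cover of $SU_3$ may have reducible unitary principal series.

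\section{Preparations}
\subsection{Basic notations}
Let $\OO_F$, $\varpi$ and $q$ be the ring of integers, a uniformizer and the order of the residue field of $F$, so that $|\varpi|=q^{-1}$. We write $e(\psi)$ for the least $e$ such that $\psi$ is trivial on $\varpi^e\OO_F$, and $e(\chi)$ for the conductor of $\chi$. On a finite extension $E$ of $F$ we always use $\psi_E=\psi\circ\operatorname{Tr}_{E/F}$. This defines $\Phi_E$.

We denote the $n^{\rm th}$ power Hilbert symbol by $(\cdot,\cdot)$ and the quadratic one by $(\cdot,\cdot)_2$, adding the field as a subscript when it is not $F$. Recall that $(a,z)_E=(a,\Nm z)$ for $a\in F^*$ and $z\in E^*$, where $\Nm$ is the norm. With $\psi_c(x)=\psi(cx)$, the normalized Weil index satisfies
\begin{equation}\label{weil}
\gamma_\psi(ab)=\gamma_\psi(a)\gamma_\psi(b)(a,b)_2,\qquad \gamma_\psi(a^2)=1,\qquad \gamma_{\psi_c}(a)=(a,c)_2\gamma_\psi(a).
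\end{equation}
In particular $\gamma_\psi(a)^2=(a,-1)_2$. Over a number field it satisfies the product formula, \cite{Weil}.

\subsection{Coverings and Plancherel measures}\label{defs}
Let $G$ be a connected reductive group over $F$. A covering $\wt G$ is a topological central extension of $G(F)$ by the group $\mu_m\subset\C^*$ of $m^{\rm th}$ roots of unity, for some $m\ge1$. A representation is genuine if $\mu_m$ acts by its inclusion in $\C^*$. Preimages in $\wt G$ are marked by a tilde.

The covering splits over a small open subgroup. It also splits canonically over unipotent radicals, \cite[Appendix I]{MW}, and we regard these as subgroups of $\wt G$. For small $Z\in\g=\operatorname{Lie}G$ we let $\exp Z\in\wt G$ be the $m^{\rm th}$ power of any lift of $\exp(Z/m)\in G(F)$. This lift commutes with conjugation, and near $0$ it agrees with the splittings just mentioned.

Let $P=MN$ and $P^-=MN^-$ be opposite parabolic subgroups. Fix an $F$-rational character $\nu$ of $M$ such that $\langle\nu,\alpha^\vee\rangle>0$ for every absolute root $\alpha$ in $N$, and put
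$$D(\nu)=\prod_{\alpha\text{ in }N}\langle\nu,\alpha^\vee\rangle .$$
Let $\xi$ be the linear form on $\g=\n\oplus\m\oplus\n^-$ which is $d\nu$ on $\m$ and zero on the other two summands. The pairing $\xi([X,Y])$ of $\n$ with $\n^-$ is non-degenerate. We choose bases in which its determinant is $\pm D(\nu)$, take the $\psi$-self dual measure in each coordinate, and transport it to $N$ and $N^-$ by the exponential map. A Chevalley basis over $\overline F$ has the required property for every $\nu$. Hence the measure on $N\times N^-$ is independent of $\nu$ and is the product of the analogous measures for the relative roots. It is compatible with restriction of scalars, and for $SL_2$ it is the measure of \cite{GS}.

Let $\sigma$ be an irreducible genuine representation of $\wt M$. Put $\sigma_s=\sigma\otimes|\nu|^s$ and let $I_P(\sigma_s)$ be the normalized induction. The integral
$$Jf(g)=\int_{N^-}f(ug)\,du$$
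converges for $\operatorname{Re}s\gg0$ and continues to an operator $I_P(\sigma_s)\to I_{P^-}(\sigma_s)$ which is rational in $q^{-s}$. Integration over $N$ gives an operator $J^-$ in the other direction, convergent for $\operatorname{Re}s\ll0$. The Plancherel measure is defined by
$$J^-\circ J=\mu^{-1}(\sigma,s)\operatorname{Id}.$$
It is multiplicative. Namely, if $\sigma$ is a constituent of a representation induced from an irreducible representation $\rho$ of a Levi subgroup $\wt L\subset\wt M$, then
\begin{equation}\label{mult}
\mu(\sigma,s)=\prod_a\mu_a(\rho_s).
\end{equation}
Here $a$ runs over the indivisible roots of the split center of $L$ in $N$, and $\mu_a$ is the Plancherel measure for $L$ inside the Levi subgroup of corank one attached to $a$. For these facts see \cite[IV]{Wal}, and \cite{Li}, \cite{FS} for coverings. We use the same definitions over $\C$.

\subsection{Standard covers}\label{standard}
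Let $k$ be a totally imaginary number field containing the $n^{\rm th}$ roots of unity, and fix any embedding of these roots in $\C^*$. A central extension of a reductive $k$-group $G$ by $K_2$ gives an $n$-fold covering of $G(\A)$ and of each $G(k_v)$, \cite{BD}. We call these BD covers. The case $n=1$ is that of linear groups. A BD cover splits canonically over $G(k)$ and at the complex places. For almost all $v$ it splits over $\KK_v=G(\OO_v)$, and an irreducible genuine representation has at most one line of $\KK_v$-fixed vectors, \cite{Weis}.

If $G$ is simply connected and absolutely almost simple, its extensions by $K_2$ are rigid and are classified by Weyl invariant quadratic forms $Q$ on the coroot lattice, \cite[\S4]{BD}. The \emph{standard $n$-fold cover}, over $k$ or over $F$, is the one with $Q=1$ on short coroots. For $SL_2$ it is Kubota's cover. If $G$ is quasi-split over $F$, the standard cover of maximal degree is the universal topological central extension, see \cite{Pr}. Therefore the commutator subgroup of any covering of $G(F)$ is a standard cover.

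Suppose further that $G$ is split, with maximal torus $T$. Put
$$w_\alpha(a)=x_\alpha(a)x_{-\alpha}(-a^{-1})x_\alpha(a),\qquad h_\alpha(a)=w_\alpha(a)w_\alpha(1)^{-1}$$
in the standard cover. With the appropriate convention for the Hilbert symbol,
\begin{equation}\label{stein}
h_\alpha(a)h_\alpha(b)=(a,b)^{Q(\alpha^\vee)}h_\alpha(ab),\qquad [h_\alpha(a),h_\beta(b)]=(a,b)^{Q(\alpha^\vee)\langle\alpha,\beta^\vee\rangle}.
\end{equation}
Set $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$. The vectors $n_\alpha\alpha^\vee$ are the coroots of a split simply connected group $G'$ with roots $\alpha/n_\alpha$ and torus $T'$. The inclusion of coroot lattices gives an isogeny $\jmath:T'\to T$. By the Steinberg relations, \cite{St}, it lifts to a homomorphism $t\mapsto t^*$ from $T'(F)$ to the center of $\wt T$ such that
$$\bigl((n_\alpha\alpha^\vee)(a)\bigr)^*=h_\alpha(a^{n_\alpha})$$
for every root $\alpha$. If $G$ is simply laced then $G'=G$ and $\jmath(t)=t^n$.

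An irreducible genuine representation $\tau$ of $\wt T$ thus defines a character $\chi_\tau(t)=\tau(t^*)$ of $T'(F)$. Suppose that $p\nmid n$ and that $\tau$ and $\psi$ are unramified. The Gindikin-Karpelevich formula, \cite{Mc}, \cite{Gao}, states that an intertwining operator multiplies the normalized spherical vector by
\begin{equation}\label{GK}
\prod_\alpha\frac{1-q^{-1}\tau(h_\alpha(\varpi^{n_\alpha}))}{1-\tau(h_\alpha(\varpi^{n_\alpha}))},
\end{equation}
where $-\alpha$ runs over the roots in the domain of integration. This is also the constant for the character $\chi_\tau$ on the linear group $G'$.

\section{Highly ramified twists}

In this section $G$, $\wt G$, $P$, $\nu$ and $\sigma$ are arbitrary, as in Section \ref{defs}. The test functions below are of the kind familiar from the theory of types.

\begin{thm}\label{stable}
If $\chi$ is a character of $F^*$ with $e(\chi)$ sufficiently large, then
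$$|D(\nu)|\;\mu^{-1}\bigl(\sigma\otimes(\chi\circ\nu),s\bigr)=q^{(e(\psi)-e(\chi))\dim N}.$$
\end{thm}

Let $\z$ be the center of $\m$. For $g\in G(F)$ define a linear form on $\z\oplus\n^-$ by
$$\phi_g(Z)=\xi(\Ad(g^{-1})Z)-\xi(Z).$$

\begin{lem}\label{zero}
If $\phi_g=0$ then $g\in P^-(F)$.
\end{lem}
\begin{proof}
We work over $\overline F$. Take a maximal torus $T\subset M$ and a non-degenerate invariant form $\langle\cdot,\cdot\rangle$ on $\g$ which is rational and positive definite on $X_*(T)\otimes\Q$. Then $\xi=\langle H,\cdot\rangle$ for some $H\in\z\cap(X_*(T)\otimes\Q)$ whose centralizer in $G$ is $M$, and $\phi_g=\langle\Ad(g)H-H,\cdot\rangle$.

The vanishing of $\phi_g$ on $\n^-$ means that $\Ad(g)H\in\operatorname{Lie}P^-$. This element is semisimple, so $\Ad(bg)H\in\operatorname{Lie}T$ for some $b\in P^-$. Hence $\Ad(bg)H=wH$ for a Weyl element $w$. The restriction of $\xi$ to $\operatorname{Lie}P^-$ is $P^-$-invariant, so $\phi_g(H)=0$ gives $\langle wH,H\rangle=\langle H,H\rangle$. By positivity $wH=H$. Thus $bg\in M$.
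\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Fix an ideal of $\OO_F$ which $\exp$ maps isomorphically onto a principal congruence subgroup of $\OO_F^*$, and choose $a\in F^*$ with $\chi(\exp x)=\psi(ax)$ on this ideal. Then $|a|=q^{e(\chi)-e(\psi)}$. Put $t=|a|^{-1/2}$ and fix an ultrametric norm on $\g$. All constants below are independent of $\chi$ and $s$, and $t$ is assumed small.

By scaling a fixed pair of lattices we find lattices $\Lambda\subset\n$ and $\Lambda^-\subset\n^-$ which are dual with respect to $\psi(a\xi([Y,X]))$, and each of which lies between the balls of radii $C^{-1}t$ and $Ct$. Our choice of measures gives
\begin{equation}\label{vols}
\vol(\Lambda)\vol(\Lambda^-)=|D(\nu)|^{-1}|a|^{-\dim N}.
\end{equation}
Fix a vector $v\neq0$ in $\sigma$. Let $f\in I_P(\sigma_s\otimes(\chi\circ\nu))$ be supported on $\wt P\exp\Lambda^-$ and equal to $v$ on $\exp\Lambda^-$. Define $f^-$ in the same way from $P^-$ and $\Lambda$. We shall prove that for $\operatorname{Re}s\gg0$
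\begin{equation}\label{Jf}
Jf=\vol(\Lambda^-)f^-.
\end{equation}
By symmetry $J^-f^-=\vol(\Lambda)f$ for $\operatorname{Re}s\ll0$. The theorem then follows from analytic continuation and \eqref{vols}.

For small $Y\in\n^-$ and $Z\in\g$ we can write, in $\wt G$,
$$\exp Y\exp Z=\exp X'\exp W\exp Y',$$
where $X'\in\n$, $W\in\m$ and $Y'\in\n^-$ are analytic functions of $(Y,Z)$. Put $\rho=\max(\|Y\|,\|Z\|)$ and denote components by subscripts. Since $W=0$ and $Y'=Y$ when $Z=0$, we have
\begin{equation}\label{first}
W=Z_\m+O(\rho\|Z\|),\qquad Y'=Y+Z_{\n^-}+O(\rho\|Z\|).
\end{equation}
The quadratic term of the Campbell-Hausdorff formula gives
\begin{equation}\label{second}
W=[Y,Z]_\m+O(\rho^3)\qquad\text{if }Z\in\n.
\end{equation}
If $\rho$ is small and $Y'\in\Lambda^-$ then $f(\exp Y\exp Z)=\psi(a\xi(W))v$.

Let $Y\in\Lambda^-$ and $\|Z\|\le\varepsilon t$, where $\varepsilon$ is a small constant. By \eqref{first}, $Y'\in\Lambda^-$ and $a\xi(W)=a\xi(Z)+O(\varepsilon)$. Hence right translation by $\exp(\pm Z)$ preserves the support of $f$, and
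\begin{equation}\label{equiv}
f(g\exp Z)=\psi(a\xi(Z))f(g)\qquad(g\in\wt G,\ \|Z\|\le\varepsilon t).
\end{equation}
The function $Jf$ inherits this property.

We now bound the support of $Jf$. Fix a compact neighborhood $\Omega$ of $1$ with $G(F)=P^-(F)\Omega$, and suppose that $Jf(g)\ne0$ for some $g\in\wt\Omega$. For small $Z\in\z$ the element $\exp Z$ is central in $\wt M$, being the $m^{\rm th}$ power of a lift of a central element, and it acts trivially in $\sigma$. Thus for all small $Z$ in $\z$ or in $\n^-$,
$$Jf(\exp Z\cdot g)=\psi(a\xi(Z))Jf(g).$$
Comparing with \eqref{equiv} we get $\psi(a\phi_g(Z))=1$ for $\|Z\|\le\varepsilon't$, where $\varepsilon'$ is another constant. Therefore $\|\phi_g\|=O(t)$.

For $X\in\n$ and $Y\in\n^-$ we have $\phi_{\exp X}(Y)=-\xi([X,Y])+O(\|X\|^2\|Y\|)$. So there is a fixed open neighborhood $U$ of $0$ in $\n$, with $\exp U\subset\wt\Omega$, on which $\|X\|=O(\|\phi_{\exp X}\|)$. By Lemma \ref{zero}, $\|\phi_g\|$ has a positive lower bound on the compact set $\Omega\smallsetminus P^-(F)\exp U$. It follows that $Jf$ is supported on the cosets $\wt{P^-}\exp X$ with $X\in\n$ and $\|X\|=O(t)$.

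Take such an $X$ and let $Y\in\Lambda^-$. By \eqref{first} and \eqref{second}, applied to $Z=\pm X$, we have $Y'=Y+O(t^2)\in\Lambda^-$ and $a\xi(W)=a\xi([Y,Z])+O(t)$. Thus $\exp(\pm X)$ preserves the support of $f$, and
$$Jf(\exp X)=\int_{\Lambda^-}\psi\bigl(a\xi([Y,X])\bigr)\,dY\cdot v=\vol(\Lambda^-)\mathbf 1_\Lambda(X)\,v.$$
This proves \eqref{Jf}.
\end{proof}

\section{Global functional equations}

Let $k$ be a totally imaginary number field and fix a non-trivial character $\otimes\psi_v$ of $\A/k$. By a \emph{cuspidal datum} we mean a quadruple $(\wt G,P,\nu,\Sigma)$, where $\wt G$ is a BD cover of a reductive $k$-group, $P=MN$ and $\nu$ are as in Section \ref{defs} and are defined over $k$, and $\Sigma=\otimes\Sigma_v$ is an irreducible genuine cuspidal representation of the cover of $M(\A)$. Cuspidal representations need not be unitary.

We choose the bases of $\n$ and $\n^-$ over $k$. The local measures then multiply to the Tamagawa measures, and almost all of them give the integral points volume $1$. For almost all $v$, let $f_v$ and $f_v^-$ be the spherical vectors of the two representations induced from $\Sigma_{v,s}$ whose value at $1$ is a fixed spherical vector of $\Sigma_v$. Define $c_v$ and $c_v^-$ by
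$$Jf_v=c_v(s)f_v^-,\qquad J^-f_v^-=c_v^-(s)f_v.$$

\begin{thm}\label{compare}
Let $(\wt G,P,\nu,\Sigma)$ and $(\wt G',P',\nu',\Sigma')$ be cuspidal data with $\dim N=\dim N'$. Suppose that they have the same functions $c_v$ and $c_v^-$ for almost all $v$. Then at every finite place $v$
$$|D(\nu)|_v\,\mu^{-1}(\Sigma_v,s)=|D(\nu')|_v\,\mu^{-1}(\Sigma'_v,s).$$
\end{thm}
\begin{proof}
Fix a finite place $v_0$. Let $S$ be a finite set of places containing $v_0$ and the infinite places, outside of which both data are unramified, the hypothesis holds, and $D(\nu)D(\nu')$ is a unit.

The global operators $J$ and $J^-$ are products of the local ones in their half planes of convergence. They continue meromorphically and satisfy $J^-J=\operatorname{Id}$, \cite[IV.1.10]{MW}. Hence the products $\prod_{v\notin S}c_v$ and $\prod_{v\notin S}c^-_v$ continue to meromorphic functions $c^S$ and $c^{-,S}$, and
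$$c^S(s)\,c^{-,S}(s)\prod_{v\in S}\mu^{-1}(\Sigma_v,s)=1.$$
The same holds for $\Sigma'$. Let $R_v(s)$ be the ratio of the two sides of the asserted equality. By the product formula,
\begin{equation}\label{product}
\prod_{v\in S}R_v(s)=1.
\end{equation}

The compact group $\prod_{v<\infty}\OO_v^*$ embeds in $\A^*/k^*$, so each of its characters extends to a Hecke character. Choose a Hecke character $\chi$ which is unramified at $v_0$ and outside $S$, and is highly ramified at the other finite places of $S$. Twist $\Sigma$ by $\chi\circ\nu$ and $\Sigma'$ by $\chi\circ\nu'$. Where $\chi$ is unramified this translates $s$ by the same amount for both data. So \eqref{product} remains true, and it suffices to prove that $R_{v_0}=1$ after the twist. By Theorem \ref{stable} we now have $R_v=1$ at the finite places $v\ne v_0$ of $S$.

At an infinite place the cover splits and $\Sigma_v$ embeds in a principal series of $M(\C)$. The factorization of intertwining operators and the classical formula for $SL_2(\C)$ give
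$$\mu^{-1}(\Sigma_v,s)=\prod_{\alpha\text{ in }N}\frac{b_v}{l_\alpha^2/4-(s_\alpha+\langle\nu,\alpha^\vee\rangle s)^2},$$
with $l_\alpha\in\mathbb Z$, $s_\alpha\in\C$, and a constant $b_v>0$ depending only on $\psi_v$. Since $|D(\nu)|_v=D(\nu)^2$ and $\dim N=\dim N'$, the function $R_v$ is rational in $s$ and tends to $1$ as $|s|\to\infty$. By \eqref{product}, $R_{v_0}(s)$ also tends to $1$. But $R_{v_0}$ has period $2\pi i/\log q_{v_0}$, so it is identically $1$.
\end{proof}

Changing $\psi_v$ multiplies both sides by the same constant, so the conclusion holds for any local additive character. The next lemma supplies the global objects that we need.

\begin{lem}\label{global}
Suppose that $F$ contains the $n^{\rm th}$ roots of unity and let $E/F$ be a quadratic extension.

\noindent1. There are a totally imaginary number field $k$ containing the $n^{\rm th}$ roots of unity, a place $v_0$ and a quadratic extension $K/k$ such that $k_{v_0}=F$ and $K\otimes_kF=E$.

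\noindent2. Let $T$ be a split $k$-torus or $\operatorname{Res}_{K/k}\mathbb G_m$, with a BD cover. Every irreducible genuine representation $\tau$ of $\wt{T(F)}$ is the component at $v_0$ of an automorphic representation.
\end{lem}
\begin{proof}
1. Take a number field dense in $F$. Adjoin the $n^{\rm th}$ roots of unity and the square root of a negative integer which is a square in $\Q_p$. The resulting field $k$ meets every square class of $F^*$, which gives $K$.

2. Let $Z$ be the center of $\wt{T(F)}$ and $Z^0$ its maximal compact subgroup. Let $A$ be the usual vector subgroup at infinity, for which $A\,T(k)\backslash\wt{T(\A)}$ is compact. The central subgroup $Z^0$ meets $A\,T(k)$ trivially, as one sees at a finite place other than $v_0$. Hence every character of $Z^0$ occurs in $L^2$ of this quotient, which is a discrete sum of irreducible representations. So there is an automorphic $\Sigma$ such that the central characters of $\Sigma_{v_0}$ and $\tau$ agree on $Z^0$. Their ratio extends to an unramified character of $T(F)$. For the tori in question this is a component of an automorphic character. After twisting by it, $\Sigma_{v_0}\simeq\tau$ by the Stone-von Neumann Theorem.
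\end{proof}

\section{$n$-fold covers of $SL_2$ and $SU_3$}\label{rank one}
\subsection{Representations of the Cartan subgroup}
Let $\wt G$ be the standard $n$-fold cover of one of the following two groups, and let $B=TN$ be the upper triangular Borel subgroup.

For $G=SL_2$ and $z\in F^*$ put
$$h(z)=\diag(z,z^{-1}),\qquad\nu(h(z))=z,\qquad\kappa(z)=(z,-1)_2.$$
For $G=SU_3$, defined by the Hermitian form with $1$'s on the antidiagonal, and $z\in E^*$ put
$$h(z)=\diag(z,\bar z/z,\bar z^{-1}),\qquad\nu(h(z))=\Nm z,\qquad\kappa(z)=\gamma_{\psi_E}(z)\gamma_\psi(\Nm z).$$
Then $\kappa(z)^2=(z,-1)_{2,E}(\Nm z,-1)_2=1$, and by \eqref{weil} the sign $\kappa(z)$ does not depend on $\psi$. In this subsection we allow $E=F\times F$, in which case $G=SL_3$.

Write $E=F[\theta]$ with $\bar\theta=-\theta$ and $\theta^2=d$. The highest root $\beta$ gives the embedding
$$SL_2\to SU_3,\qquad\begin{pmatrix}a&b\\c&e\end{pmatrix}\mapsto\begin{pmatrix}a&0&b/\theta\\0&1&0\\c\theta&0&e\end{pmatrix}.$$
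Since $Q(\beta^\vee)=1$, the cover pulls back to the standard cover of $SL_2(F)$. We write $x_{\pm\beta}$, $w_\beta$ and $h_\beta$ for the images of its Steinberg elements.

For both groups, let $\tilde h(z)$ be any lift of $h(z)$ and define
$$h^*(z)=\kappa(z)^{n-1}\,\tilde h(z)^n.$$
This element is independent of the lift and is central in $\wt T$.

\begin{lem}\label{star}
1. For $SU_3$ we have $[\tilde h(z),\tilde h(z')]=(z,z'^2/\bar z')_E$.

\noindent2. $h^*$ is a homomorphism.

\noindent3. If $G$ is split then $h^*(z)=h(z)^*$, in the notation of Section \ref{standard}.

\noindent4. For $SU_3$ and $a\in F^*$ we have $h^*(a)=\omega(a)^{n-1}h_\beta(a^n)$.
\end{lem}
\begin{proof}
1. If $E=F\times F$ then $h(a,b)=\alpha_1^\vee(a)\alpha_2^\vee(b)$ and the formula follows from \eqref{stein}. Otherwise choose $K/k$ as in Lemma \ref{global} and fix $z\in K^*$. For each side of the formula, the product over all places is a character of $z'\in\A_K^*/K^*$ of finite order. For the left side this follows from the splitting over $G(k)$, and for the right side from Hilbert reciprocity. The two characters agree at the places of $K$ which are split over $k$. These have density one, so the characters are equal. It remains to note that $K^*$ is dense in $E^*$.

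2. In $\wt T$ we have $(xy)^n=x^ny^n[y,x]^{n(n-1)/2}$. The last factor is trivial if $n$ is odd or $G=SL_2$, and then $\kappa^{n-1}$ is a character. In the remaining case this factor equals $(z,\bar z')_{2,E}$ by Part 1, while
$$\frac{\kappa(zz')}{\kappa(z)\kappa(z')}=(z,z')_{2,E}\,(\Nm z,\Nm z')_2=(z,z')_{2,E}\,(z,z'\bar z')_{2,E}=(z,\bar z')_{2,E}.$$

3. By \eqref{stein}, $h_\alpha(a)^n=(a,-1)_2^{n-1}h_\alpha(a^n)$. This settles $SL_2$. For $SL_3$ we get
$$\bigl(h_{\alpha_1}(a)h_{\alpha_2}(b)\bigr)^n=\bigl((a,b)_2(ab,-1)_2\bigr)^{n-1}h_{\alpha_1}(a^n)h_{\alpha_2}(b^n),$$
and $\kappa(a,b)=\gamma_\psi(a)\gamma_\psi(b)\gamma_\psi(ab)=(a,b)_2(ab,-1)_2$.

4. The quadratic form $\operatorname{Tr}(x^2)$ on $E$ is $\langle2,2d\rangle$. Hence
$$\kappa(a)=\gamma_{\psi_2}(a)\gamma_{\psi_{2d}}(a)=(a,-d)_2=\omega(a)(a,-1)_2.$$
Now apply Part 3 for $SL_2$.
\end{proof}

For an irreducible genuine representation $\tau$ of $\wt T$ we define the character
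$$\chi_\tau(z)=\tau(h^*(z)).$$

\subsection{The spherical vector}
The next formula is due to McNamara, \cite{Mc}, when $F$ contains the $2n^{\rm th}$ roots of unity. We give a proof, since we need it without this assumption and with the sign built into $h^*$.

\begin{lem}\label{inert}
Let $G=SU_3$, where $E/F$ is an unramified field extension and $p\nmid2n$. Suppose that $\wt G$ splits over $\KK=G(\OO_F)$ and that $\tau$ has a vector $v_0\ne0$ fixed by $T\cap\KK$. Give $N\cap\KK$ and $N^-\cap\KK$ volume $1$, and put $\lambda=\chi_\tau(\varpi)q^{-2ns}$. Then
$$c(s)=\frac{(1-q^{-2}\lambda)(1+q^{-1}\lambda)}{1-\lambda^2},$$
and $c^-(s)$ is obtained by replacing $\lambda$ with $\lambda^{-1}$.
\end{lem}
\begin{proof}
Take $\theta$ to be a unit. Since $p\nmid n$, the cover splits uniquely over each pro-$p$ subgroup, so all our splittings agree on such a subgroup. By Lemma \ref{star},
\begin{equation}\label{comm}
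[\tilde h(\varpi^r),\tilde h(z)]=(\varpi,\Nm z)^r.
\end{equation}
Hence the vectors $v_r=\tau(\tilde h(\varpi^r))v_0$ are eigenvectors of $T\cap\KK$ which span $\tau$. The eigencharacter is trivial exactly when $n\mid r$, and then $v_r$ is a multiple of $v_0$. Let $f$ be the spherical vector with $f(1)=v_0$. Then $c(s)v_0=\int_{N^-}f$, and in this integral we may discard all multiples of $v_r$ with $n\nmid r$.

For $y+\bar y=-x\bar x$ put
$$u(x,y)=\begin{pmatrix}1&x&y\\0&1&-\bar x\\0&0&1\end{pmatrix},\qquad w(y)=\begin{pmatrix}0&0&\bar y^{-1}\\0&-\bar y/y&0\\y&0&0\end{pmatrix},$$
and let $u^-(x,y)$ be the transpose of $u(x,y)$. For $y\ne0$ the equation
\begin{equation}\label{bruhat}
u^-(x,y)=u(-\bar x/\bar y,1/y)\;\wt w(x,y)\;u(-\bar x/y,1/y)
\end{equation}
defines a lift $\wt w(x,y)$ of $w(y)$. Let $S_r\subset N^-$ be the set on which $\val y=-r$. For $r\ge1$ the last factor in \eqref{bruhat} lies in $\KK$ and $w(y)\in h(\varpi^r)\KK$. So on $S_r$ the value $f(u^-(x,y))=f(\wt w(x,y))$ is a multiple of $v_r$. We may therefore assume that $r=nb$ with $b\ge1$.

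If $x=0$ and $y=a\theta$ then $\wt w(0,y)=h_\beta(-1/a)w_\beta(1)$. As $n\mid r$, \eqref{stein} shows that this element lies in $h_\beta(\varpi^r)\KK$. By Part 4 of Lemma \ref{star},
\begin{equation}\label{ref}
f(\wt w(0,y))=q^{-2r}\bigl((-1)^{n-1}\lambda\bigr)^bv_0.
\end{equation}

Suppose that $r$ is odd, so that $n$ and $b$ are odd. Then $\val x>-r/2$. Put $y_0=y+x\bar x/2\in F\theta$. The group
$$U=\{g\in G(F)\mid \val\,(g-1)_{ij}>(j-i)r/2\text{ for all }i,j\}$$
is pro-$p$, and it is normalized by the three unipotent matrices in \eqref{bruhat}. Each of these is unchanged modulo $U$ when $(x,y)$ is replaced by $(0,y_0)$. By the uniqueness of the splitting, the same statements hold in $\wt G$. Hence $\wt w(x,y)\in\wt w(0,y_0)(U\cap T)$. Since $U\cap T\subset\KK$, the function $f$ is given by \eqref{ref} on all of $S_r$. The volume of $S_r$ is $q^{2r-1}-q^{2r-2}$, so $S_r$ contributes $(q^{-1}-q^{-2})\lambda^b$.

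Suppose that $r=2l$. Conjugation by $t=\tilde h(\varpi^l)$ maps $S_0$ onto $S_r$ and multiplies the measure by $q^{2r}$. On $S_0$ all the factors in \eqref{bruhat} lie in $\KK$, so there $\wt w(x,y)=\wt w(0,\theta)h(y/\theta)$ with $h(y/\theta)\in\KK$. Conjugating by $t$ and using \eqref{comm} and \eqref{ref}, we find that $S_r$ contributes
$$\bigl((-1)^{n-1}\lambda\bigr)^b\int_{S_0}\bigl(\varpi,\Nm(y/\theta)\bigr)^l\,du.$$
If $b$ is even then $n\mid l$, and this equals $(1-q^{-3})\lambda^b$. If $b$ is odd then $n$ is even and the integrand is $\eta(y/\theta)$, where $\eta$ is the quadratic character of $\mathbb F_{q^2}^*$. Modulo $\varpi$, the number of $x$ for a given $y\ne0$ is $1$ if $y\in\mathbb F_q^*\theta$ and $q+1$ otherwise. Since $\eta$ is trivial on $\mathbb F_q^*$ and has sum zero, the integral equals $-q^{-3}q(q-1)$. The contribution is again $(q^{-1}-q^{-2})\lambda^b$.

Altogether, for $\operatorname{Re}s\gg0$,
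$$c(s)=1+(q^{-1}-q^{-2})\frac{\lambda}{1-\lambda^2}+(1-q^{-3})\frac{\lambda^2}{1-\lambda^2},$$
which is the stated formula. To obtain $c^-$ conjugate by $w_\beta(1)\in\KK$, which inverts $h_\beta(\varpi^n)$.
\end{proof}

\subsection{Explicit formulas}
From now on $E$ is a field.

\begin{thm}\label{rank one formula}
For all $n$, $p$ and $\tau$,
$$\mu^{-1}(\tau,s)=\begin{cases}|n|\,\Phi_F(ns,\chi_\tau)& G=SL_2;\\[2pt]
|n|^3\,\Phi_E(ns,\chi_\tau)\,\Phi_F(2ns,\omega\chi_\tau|_{F^*})& G=SU_3.\end{cases}$$
\end{thm}
\begin{proof}
For $n=1$ these formulas are known, see \cite[\S3]{KS} and \cite{Sha}, up to a constant which depends on the measures and not on $\tau$ or $s$. To find it, twist by $\chi\circ\nu$ with $\chi$ highly ramified and $\chi(\exp x)=\psi(ax)$. The two right hand sides become $|a|^{-1}$ and $|a|^{-2}|2a|^{-1}$. Since $D(\nu)$ is $1$ and $2$ respectively, Theorem \ref{stable} shows that the constant is $1$.

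For general $n$, use Lemma \ref{global} to write $\tau=\Sigma_{v_0}$ with $\Sigma$ automorphic. For almost all $v$ the local map $h^*$ sends units into $\KK_v$, so the local maps define an adelic one. If $z$ is rational then $\prod_v\kappa_v(z)=1$. Hence $h^*(z)$ is the $n^{\rm th}$ power of the rational lift of $h(z)$. Being central and rational, it acts trivially on automorphic forms. Thus $\chi_\Sigma=\otimes_v\chi_{\Sigma_v}$ is a Hecke character.

Consider the cuspidal data $(\wt G,B,\nu,\Sigma)$ and $(G,B,\nu^n,\chi_\Sigma)$, the second one on the linear group. They have the same $c_v$ and $c_v^-$ for almost all $v$. Where $G$ splits this follows from \eqref{GK} and Part 3 of Lemma \ref{star}. At the inert places it follows from Lemma \ref{inert}, applied in degrees $n$ and $1$. Since $D(\nu^n)=n^{\dim N}D(\nu)$, Theorem \ref{compare} gives
$$\mu^{-1}(\tau,s)=|n|^{\dim N}\mu^{-1}(\chi_\tau,ns),$$
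where the right hand side is taken on $G(F)$ with respect to $\nu$. The case $n=1$ completes the proof.
\end{proof}

\begin{remark}\rm
For $SL_2$, odd $n$ and $\chi_\tau=\chi^n$ ramified, the constant in \cite{Sz19} involves the mean of $q^{-e(\chi\eta)}$ over the characters $\eta$ with $\eta^n=1$. The theorem says that this mean is $|n|q^{-e(\chi^n)}$. One can check this directly. For ramified $\chi$, the number $q^{-e(\chi)}$ is a fixed multiple of $\int_{\OO_F^*}\chi(x)\val(1-x)\,dx$. Taking the mean restricts the integral to the elements $x=y^n$, and $1-y^n=\prod_{\zeta^n=1}(1-\zeta y)$.
\end{remark}

\section{Groups of higher rank}
\subsection{Principal series}
Let $G$ be any quasi-split connected reductive group over $F$, let $T$ be the Levi subgroup of a Borel subgroup, and let $\wt G$ be any covering. We make no assumption on the roots of unity in $F$.

Let $a$ be an indivisible positive relative root, and $M_a$ the corresponding Levi subgroup of semisimple rank one. The simply connected cover of its derived group is $\operatorname{Res}_{F_a/F}G_a$, where $G_a$ is $SL_2$ or the group $SU_3$ of a quadratic extension $E_a/F_a$ with character $\omega_a$. Pull $\wt G$ back to $G_a(F_a)$. By Section \ref{standard}, the commutator subgroup $\wt G_a$ of the pullback is a standard cover, of some degree $n_a$.

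The group $\wt T$ acts on the pullback by conjugation and preserves $\wt G_a$. It therefore multiplies each $\tilde h(z)\in\wt G_a$ by an $n_a^{\rm th}$ root of unity, and so it fixes $h^*(z)$. Hence the image $h_a^*(z)$ of $h^*(z)$ in $\wt T$ is central. For an irreducible genuine representation $\tau$ of $\wt T$ put $\chi_{\tau,a}=\tau\circ h_a^*$ and
$$\Phi_a(\tau)=\begin{cases}|n_a|_{F_a}\,\Phi_{F_a}(0,\chi_{\tau,a})&G_a=SL_2;\\[2pt]
|n_a|^3_{F_a}\,\Phi_{E_a}(0,\chi_{\tau,a})\,\Phi_{F_a}(0,\omega_a\chi_{\tau,a}|_{F_a^*})&G_a=SU_3.\end{cases}$$

\begin{thm}\label{main}
Let $P=MN$ be a standard parabolic subgroup, and let $\sigma$ be an irreducible constituent of the principal series of $\wt M$ induced from $\tau$. Then
$$\mu^{-1}(\sigma,s)=\prod_a\Phi_a(\tau_s),$$
where $a$ runs over the indivisible relative roots in $N$. In particular this holds for $M=T$ and $\sigma=\tau$.
\end{thm}
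\begin{proof}
By \eqref{mult} it suffices to show that $\mu_a^{-1}(\tau_s)=\Phi_a(\tau_s)$. The groups $M_a$ and $\operatorname{Res}_{F_a/F}G_a$ have the same flag variety and the same unipotent radicals, with the same measures. So pulling functions back identifies the representation of $\wt M_a$ induced from $\tau_s$ with the representation of $\wt G_a$ induced from the pullback of $\tau_s$. This identification commutes with $J$ and $J^-$. The image of the Cartan subgroup of $\wt G_a$ is normal in $\wt T$, so the pullback of $\tau$ is a finite direct sum of irreducible representations. The character attached to each summand is $\chi_{\tau,a}$. Now apply Theorem \ref{rank one formula} over $F_a$.
\end{proof}

\subsection{Levi subgroups of type $A$}
Fix $k$ and $v_0$ as in Lemma \ref{global}. Let $\wt{GL}_r$ be the pullback of a standard cover of $SL_{r+1}$ under $g\mapsto\diag(g,\det g^{-1})$. It is one of the covers of Kazhdan and Patterson, \cite{KP}, and it inherits the map $t\mapsto t^*$ on diagonal matrices.

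We say that representations $\wt\pi$ of $\wt{GL}_r(F)$ and $\pi$ of $GL_r(F)$ \emph{correspond over $k$} if they are the components at $v_0$ of cuspidal representations $\wt\Pi$ and $\Pi$, the first one genuine, with the following property. For almost all $v$ there is a $\tau_v$ such that $\wt\Pi_v$ and $\Pi_v$ are the spherical constituents of the principal series induced from $\tau_v$ and from $t\mapsto\tau_v(t^*)$.

Let $G$ be split, almost simple and simply connected, with its standard $n$-fold cover. Let $P=MN$ be a standard parabolic subgroup with $M_{\rm der}=\prod_iSL_{r_i}$, and put $C=M/M_{\rm der}$. Choose an end node in the diagram of the $i^{\rm th}$ factor. Let $\rho_i:M\to GL_{r_i}$ be the representation whose highest weight is the fundamental weight of $G$ at this node. We get an embedding
$$M\hookrightarrow H=\prod_iGL_{r_i}\times C$$
whose image contains $H_{\rm der}$. The corresponding Levi subgroup $M'$ of the group $G'$ of Section \ref{standard} embeds in the same way in $H'=\prod_iGL_{r_i}\times C'$, by representations $\rho_i'$.

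Let $Q_i$ and $n_i$ be the values of $Q(\alpha^\vee)$ and $n_\alpha$ on the $i^{\rm th}$ factor. From the extension of $M$ by $K_2$ subtract, for each $i$, $Q_i$ times the pullback by $\rho_i$ of the extension of $GL_{r_i}$. The quadratic form of the difference vanishes on the coroots of $M$. So the difference splits uniquely over $M_{\rm der}$ and descends to $C$, \cite[\S\S4, 6]{BD}. Thus $\wt M$ is the restriction of a BD cover $\wt H$ generated by mutually commuting subgroups $\wt{GL}_{r_i}$ and $\wt C$. Here $\wt{GL}_{r_i}$ has degree $n_i$, with a suitable embedding of the $n_i^{\rm th}$ roots of unity in $\C^*$.

The weights of $\rho_i'$ are those of $\rho_i$ divided by $n_i$, so $\rho_i(\jmath(t))=\rho_i'(t)^{n_i}$ for $t\in T'(F)$. We can therefore define $\zeta(t)\in\wt C$ by
\begin{equation}\label{zeta}
t^*=\zeta(t)\prod_i\rho_i'(t)^*.
\end{equation}
The elements $\rho_i'(t)^*$ are central in the Cartan subgroup of $\wt H$, and $T(F)$ maps onto $C(F)$. Hence $\zeta$ is a homomorphism into the center of $\wt C$. It is trivial on the images of the coroots of $M'$, so it factors through $C'(F)$. An irreducible genuine representation $\tau$ of $\wt C$ thus gives a character $\tau\circ\zeta$ of $C'(F)$. The adelic map $\zeta$ takes $C'(k)$ into $C(k)$, because Steinberg elements with rational arguments are rational.

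\begin{thm}\label{typeA}
Suppose that $\wt\pi_i$ and $\pi_i$ correspond over $k$ for each $i$. Let $\sigma$ and $\sigma'$ be any irreducible constituents of
$$\Bigl(\bigotimes_i\wt\pi_i\otimes\tau\Bigr)\Big|_{\wt M}\qquad\text{and}\qquad\Bigl(\bigotimes_i\pi_i\otimes(\tau\circ\zeta)\Bigr)\Big|_{M'(F)}.$$
Define $\sigma'_s$ by means of the character $\nu'$ of $M'$ which extends $\nu\circ\jmath$. Then
$$\mu^{-1}(\sigma,s)=\Bigl(\prod_{\alpha\text{ in }N}|n_\alpha|\Bigr)\,\mu^{-1}(\sigma',s).$$
The same holds with $G$ replaced by any Levi subgroup containing $M$.
\end{thm}
\begin{proof}
Globalize $\tau$ by Lemma \ref{global}. Then $\tau\circ\zeta$ is globalized as well, and the two tensor products are components of cuspidal representations $\wt\Pi$ of $\wt{H(\A)}$ and $\Pi$ of $H'(\A)$.

Restrict the forms in $\wt\Pi$ to $\wt{M(\A)}$. We get a non-zero space of cusp forms, on which the $n^{\rm th}$ powers of lifts of central elements act by scalars. This space is semisimple. Let $\Sigma$ be an irreducible summand. Each $\Sigma_v$ is a constituent of the restriction of $\wt\Pi_v$. At $v_0$ the product of $\wt M$ with the center of $\wt H$ is open and normal of finite index. So the constituents of the restriction form one orbit under $H(F)$, with open stabilizers. Since $H(k)$ is dense in $H(F)$, we may conjugate $\Sigma$ by an element of $H(k)$ and assume that $\Sigma_{v_0}=\sigma$. In the same way $\Pi$ gives a cuspidal $\Sigma'$ with $\Sigma'_{v_0}=\sigma'$.

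For almost all $v$, $\wt\Pi_v$ is a constituent of a principal series. Hence $\Sigma_v$ is the spherical constituent of a principal series of $\wt M$, induced from a constituent $\tau_v'$ of the restriction to $\wt T$ of the inducing representation of $\wt\Pi_v$. By \eqref{zeta} and the hypothesis, $\Sigma'_v$ is the spherical constituent of the principal series induced from $t\mapsto\tau'_v(t^*)$. So by \eqref{GK} the two data have the same $c_v$ and $c_v^-$. Finally $D(\nu')=D(\nu)\prod n_\alpha$, and Theorem \ref{compare} applies. The argument is unchanged when the ambient group is a Levi subgroup.
\end{proof}

The $\pi_i$ are components of cusp forms on general linear groups, so $\sigma'$ is generic. Shahidi's theorem, \cite[Corollary 3.6]{Sha}, therefore writes $\mu^{-1}(\sigma,s)$ in terms of $\gamma$-factors. For example, let $G=SL_{a+b}$ and $M=S(GL_a\times GL_b)$, and let $\nu$ be the determinant of the first block. If $\sigma'$ occurs in the restriction of a representation $\pi\otimes\pi'$ of $GL_a(F)\times GL_b(F)$, then
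$$\mu(\sigma,s)=|n|^{-ab}\,\gamma(ns,\pi\times\pi'^\vee,\psi)\,\gamma(-ns,\pi^\vee\times\pi',\psi^{-1}).$$

The hypothesis of Theorem \ref{typeA} is supplied by the metaplectic correspondence of Flicker, \cite{Fl}, for $r=2$ and of Flicker and Kazhdan, \cite{FK}, in general; see also \cite{Zou}. Their global theorem lifts a genuine cuspidal representation with suitable supercuspidal components at auxiliary places to a cuspidal representation of $GL_r(\A)$, compatibly with the local lifts. By means of Poincar\'e series one can prescribe these components together with a supercuspidal component at $v_0$. So every genuine supercuspidal $\wt\pi$ corresponds over $k$ to its local lift. We quote this result, which rests on the matching of unramified orbital integrals in \cite{FK}, only for the following consequence.

Every irreducible genuine supercuspidal representation of $\wt M$ occurs in the restriction of one of $\wt H$, so it is covered by Theorem \ref{typeA}. By \eqref{mult} we obtain the Plancherel measure of every representation whose cuspidal support lies on a Levi subgroup of type $A$. In types $A_r$, $B_2$, $D_4$ and $G_2$ every proper Levi subgroup is of this kind.

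\section{An irreducibility result}\label{irr}
We return to the groups of Section \ref{rank one}, and use two general criteria. If $\tau$ is unitary, the Knapp-Stein Dimension Theorem for coverings, \cite{Luo}, states that $I_B(\tau)$ is reducible if and only if $\tau\simeq\tau^w$ and $\mu^{-1}(\tau,s)$ is analytic at $s=0$. Here $w$ is the non-trivial Weyl element. If $\tau$ is not unitary, then $J$ and $J^-$ are analytic and non-zero at $s=0$, and the image of one of them is the irreducible Langlands quotient, \cite{BJ}. In this case $I_B(\tau)$ is reducible if and only if $\mu^{-1}(\tau,0)=0$.

The unitary case of Part 1 below appears in \cite{GS} for $p\nmid n$; see also \cite{Sz19}. For $n=1$, Part 2 is a theorem of Keys, \cite{Keys}.

\begin{thm}\label{reducible}
Let $\tau$ be an irreducible genuine representation of $\wt T$.

\noindent1. For $G=SL_2$, $I_B(\tau)$ is reducible if and only if $\chi_\tau=|\cdot|^{\pm1}$, or $n$ is odd and $\chi_\tau$ has order two.

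\noindent2. For $G=SU_3$, $I_B(\tau)$ is reducible if and only if one of the following holds:
$$\chi_\tau=|\cdot|_E^{\pm1};\qquad\chi_\tau|_{F^*}=\omega|\cdot|^{\pm1};\qquad\chi_\tau|_{F^*}=1\text{ and }\chi_\tau\ne1.$$
\end{thm}
\begin{proof}
At $s=0$ the function $\Phi_F(s,\chi)$ has a pole exactly when $\chi=1$, and a zero exactly when $\chi=|\cdot|^{\pm1}$. Together with Theorem \ref{rank one formula} this settles the non-unitary case.

Let $\tau$ be unitary. By the Stone-von Neumann Theorem, $\tau\simeq\tau^w$ if and only if $\tau([t,w])=1$ for every $t$ in the center of $\wt T$.

For $SL_2$, the element $\tilde h(z)$ is central exactly when $z^2=b^n$ for some $b\in F^*$, and then $[\tilde h(z),w_\alpha(1)]=h_\alpha(z^2)=h^*(b)$. The elements $b$ which occur are the squares if $n$ is odd, and all of $F^*$ if $n$ is even. So $\tau\simeq\tau^w$ means $\chi_\tau^2=1$ in the first case and $\chi_\tau=1$ in the second. As $\mu^{-1}$ has a pole exactly when $\chi_\tau=1$, Part 1 follows.

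For $SU_3$, Lemma \ref{star} shows that $\tilde h(z)$ is central exactly when $z^2/\bar z=b^n$ for some $b\in E^*$. Then $\Nm z=(\Nm b)^n$, and
$$[\tilde h(z),w_\beta(1)]=h_\beta(\Nm z)=h^*(\Nm b).$$
Taking $z=c^n$ and $b=c^2/\bar c$ we see that every norm occurs as $\Nm b$. So $\tau\simeq\tau^w$ means that $\chi_\tau|_{F^*}$ is $1$ or $\omega$. By Theorem \ref{rank one formula}, $\mu^{-1}$ has a pole exactly when $\chi_\tau=1$ or $\chi_\tau|_{F^*}=\omega$. This proves Part 2.
\end{proof}

\begin{remark}\rm
For $SU_3$, the element $h^*(z)$ lies over the identity exactly when $z^n=1$, and then it equals $\omega(z)^{n-1}$. So the characters $\chi_\tau$ are precisely those which agree with $\omega^{n-1}$ on the $n^{\rm th}$ roots of unity. It follows that the $n$-fold cover of $SU_3$ has a reducible unitary genuine principal series if and only if every $n^{\rm th}$ root of unity is a norm from $E$. This is always so when $E/F$ is unramified.
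\end{remark}

\end{document}
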